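\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Determination of Maass forms by small twists]{On determination of Maass forms from\\ Rankin-Selberg twists of small eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hecke-Maass cusp form $f$ of full level is determined, among forms with spectral parameter at most $\Lambda$, by the values $L(1/2,f\otimes h)$ where $h$ has spectral parameter $O(\Lambda^{3/5+\delta})$. The best earlier exponent was $2$. The exponent drops to $1/2$ outside a set of $O(\Lambda^\ve)$ forms, and to $0$ for almost all forms.
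\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The problem of recovering a modular form from the central values of its twists goes back to Luo and Ramakrishnan \cite{LR}, who showed that the quadratic twists of a holomorphic newform suffice. For twists by $GL(2)$ forms the corresponding statement is due to Luo \cite{Luo} when the level of the twist varies, and to Ganguly, Hoffstein and Sengupta \cite{GHS} when its weight varies. These results use infinitely many twists. An effective form of the theorem of Luo and Ramakrishnan was given by Munshi \cite{M}.\\

The effective problem for Maass forms was taken up by Munshi and Sengupta \cite{MS}. Let $f$ and $g$ be Hecke-Maass cusp forms for $SL_2(\mathbb Z)$ with spectral parameters at most $\Lambda$. They proved that $f=g$ once $L(\frac12,f\otimes h)=L(\frac12,g\otimes h)$ for all $h$ with spectral parameter $O(\Lambda^{3+4\theta+\delta})$, where $\theta$ is an exponent towards the Ramanujan conjecture. Hoffstein, Lee and Nastasescu \cite{HLN} reduced this to $O(\Lambda^{2+\delta})$ and also allowed arbitrary level. To our knowledge this is the best bound in the literature.\\

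In both papers the twists have much larger eigenvalue than $f$ and $g$. The purpose of this article is to show that twists of much smaller eigenvalue are already enough.

\begin{theorem}
\label{mthm}
For every $\delta>0$ there is a constant $\gamma(\delta)$ with the following property. Let $f$, $g$ be normalized Hecke-Maass cusp forms of full level, of any parities, with Laplace eigenvalues $\frac14+\mu^2$, $\frac14+\nu^2$, where $|\mu|,|\nu|\le\Lambda$. Suppose that
\begin{equation}
\label{cond}
L(1/2,f\otimes h)=L(1/2,g\otimes h)
\end{equation}
for every Hecke-Maass cusp form $h$ of full level whose eigenvalue $\frac14+t^2$ satisfies $|t|\le\gamma(\delta)\Lambda^{3/5+\delta}$. Then $f=g$.
\end{theorem}

By Weyl's law, about $\Lambda^{6/5}$ central values therefore separate about $\Lambda^2$ forms. One expects that $|t|\ll\Lambda^\delta$ suffices. We are not able to prove this for every form, but we can prove it for almost all. Let $\mathcal N(\Lambda,H)$ count the forms $f$ with $|\mu|\le\Lambda$ for which some $g\ne f$ with $|\nu|\le\Lambda$ satisfies \eqref{cond} for all $|t|\le H$.

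\begin{theorem}
\label{thm2}
For $0<\delta\le\frac1{10}$ and $\ve>0$ we have
$$
\mathcal N(\Lambda,\Lambda^{1/2+\delta})\ll_{\delta,\ve}\Lambda^{\ve}\qquad\text{and}\qquad
\mathcal N(\Lambda,\Lambda^{\delta})\ll_\delta\Lambda^{2-\delta/10}.
$$
\end{theorem}

As in \cite{MS}, we read off the Hecke eigenvalues of $f$ from a twisted first moment, and as in \cite{HLN} we use an exact formula for this moment. Three new difficulties arise when the twists are small. First, the continuous spectrum, about which \eqref{cond} says nothing, is too large to be estimated directly. We cancel it by combining the moments twisted by three neighbouring primes. Secondly, the moment does not determine $\mu$ accurately, so $f\otimes g$ may have large conductor. We must nevertheless separate $f$ from $g$ using only primes up to $\Lambda^{1+\ve}$, and we do so by a commutator argument. Thirdly, the trivial bound for the off-diagonal terms gives only the exponent $2/3$. We reach $3/5$ through an estimate for a bilinear exponential sum, whose proof is an operator analogue of the high-low method of \cite{GMW} and \cite{FGM}.\\

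We end this section by noting that, under the Lindel\"of hypothesis for Rankin-Selberg $L$-functions, Theorem \ref{mthm} holds with $1/2$ in place of $3/5$ (see Section \ref{almost}).

\section{Preliminaries}
\label{prelim}

Throughout, $\Lambda$ is large and $f$, $g$ have spectral parameters $\mu,\nu\in[0,\Lambda]$. The value of $\ve$ may change from line to line. Implied constants may depend on $\ve$ and on the fixed parameters $\delta$, $\eta$. A quantity is called negligible if it is $O(\Lambda^{-50})$.

Let $\lambda_f(n)$ be the (real) Hecke eigenvalues of $f$, let $\epsilon_f=\pm1$ be its parity, and let $\tau$ be the divisor function. We have the standard bounds
\begin{equation}
\label{basic}
|\lambda_f(n)|\le\tau(n)n^{7/64},\qquad \sum_{n\le x}|\lambda_f(n)|^4\ll x(x\Lambda)^\ve,\qquad L(1,\sym^2f)\gg\Lambda^{-\ve}.
\end{equation}
The first is due to Kim and Sarnak \cite{K}, the second follows from \cite{Li} applied to $\sym^2f\times\sym^2f$, and the third is in \cite{HL}.

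Recall that $L(s,f\otimes g)=\zeta(2s)\sum\lambda_f(n)\lambda_g(n)n^{-s}$. Its analytic conductor is $O(|s|^4(\Lambda+|\mu^2-\nu^2|)^2)$ for $\frac12\le\re s\le2$. Fix a real nonzero $V\in C_c^\infty(1,2)$. Mellin inversion and the convexity bound on the line $\re s=\frac12+\ve$ give, for $1\le x\le\Lambda^2$,
\begin{equation}
\label{rs}
\sum_n\frac{\lambda_f(n)\lambda_g(n)}nV\Bigl(\frac nx\Bigr)^2=\delta_{f,g}\,c_VL(1,\sym^2f)+O\Bigl(\Lambda^\ve\Bigl(\frac{\Lambda+|\mu^2-\nu^2|}{x}\Bigr)^{1/2}\Bigr)
\end{equation}
with $c_V>0$. We also need the mean value theorem (see \cite{IK})
\begin{equation}
\label{mvt}
\int_{-Y}^Y\Bigl|\sum_{n\le N}a_nn^{it}\Bigr|^2\dd t\ll(Y+N)\sum|a_n|^2.
\end{equation}
Together with the approximate functional equation it gives
\begin{equation}
\label{second}
\int_{-Y}^Y|L(\tfrac12+it,f)|^2\dd t\ll(Y+\Lambda)^{1+\ve}.
\end{equation}

For $(d,c)=1$ the series $L(z,f,d/c)=\sum\lambda_f(n)e(nd/c)n^{-z}$ extends to an entire function. The Voronoi formula (see \cite[Appendix A]{KMV}) is the functional equation
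\begin{multline}
\label{fe}
L(z,f,d/c)=2(2\pi)^{2z-2}c^{1-2z}\Gamma(1-z+i\mu)\Gamma(1-z-i\mu)\\
\times\bigl\{\epsilon_f\cosh(\pi\mu)L(1-z,f,\bar d/c)-\cos(\pi z)L(1-z,f,-\bar d/c)\bigr\}.
\end{multline}
For $c=1$ we write this as $L(z,f)=\gamma_f(z)L(1-z,f)$.\\

Let $\{u_j\}$ be an orthonormal basis of Hecke-Maass cusp forms of both parities, with spectral parameters $t_j>0$, Hecke eigenvalues $\lambda_j(n)$ and first Fourier coefficients $\rho_j(1)$. Put $\omega_j=|\rho_j(1)|^2/\cosh\pi t_j$, so that $\omega_j=t_j^{o(1)}$, and put $\tau_t(n)=\sum_{ad=n}(a/d)^{it}$.

We call an even real function $k\in C_c^\infty(\R)$ \emph{admissible} if $\int k(\xi)\cosh(2j\xi)\dd\xi=0$ for $j=0,1,2$. The function
$$
h_k(t)=\frac{\pi}{t\tanh\pi t}\int_\R k(\xi)e^{2it\xi}\dd\xi
$$
is then even, holomorphic and rapidly decreasing in $|\mathrm{Im}\,t|\le1$.

\begin{lemma}
\label{ktf}
For admissible $k$ and $m,n\ge1$ we have
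$$
\sum_j\omega_jh_k(t_j)\lambda_j(m)\lambda_j(n)+\frac1\pi\int_\R\frac{h_k(t)\tau_t(m)\tau_t(n)}{|\zeta(1+2it)|^2}\dd t
=\delta_{m,n}k(0)+\sum_{c\ge1}\frac{S(m,n;c)}ck^+\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr),
$$
where $k^+(y)=2\int_\R k(\xi)\cos(y\cosh\xi)\dd\xi$.
\end{lemma}

This is the formula of Kuznetsov \cite[Theorem 2.2]{Mo}. There the diagonal term is $\pi^{-2}\int_\R th_k(t)\tanh\pi t\dd t$ and the Bessel transform is $\frac{2i}\pi\int_\R tJ_{2it}(y)h_k(t)(\cosh\pi t)^{-1}\dd t$. They take the stated shape by Fourier inversion and the identity
$$
J_{2it}(y)-J_{-2it}(y)=-\frac{2i}\pi\sinh\pi t\int_\R\cos(y\cosh\xi)e^{2it\xi}\dd\xi.
$$

We now choose the test functions. Given $\eta>0$, fix an integer $J\ge100/\eta$ and an even real $\psi\in C_c^\infty(-1,1)$ equal to $y^{2J+4}/(2J+4)!$ near $y=0$. For $\Lambda^{2\eta}\le T\le\Lambda$ and $u\in\R$ set
\begin{equation}
\label{test}
\begin{split}
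k_0(\xi)&=\bigl[(\partial^2-4T^{-2})(\partial^2-16T^{-2})\partial^{2J}\psi\bigr](T\xi),\\
k_u(\xi)&=\tfrac12k_0(\xi-\tfrac u2)+\tfrac12k_0(\xi+\tfrac u2).
\end{split}
\end{equation}
These are admissible, and $k_0(0)=1$. With $\mathcal H=h_{k_0}$ we have
$$
h_{k_u}(t)=\mathcal H(t)\cos tu,\qquad \mathcal H(t)\ll_BT^{-2}(1+|t|/T)^{-B}\quad(t\in\R,\ B>0).
$$
Our twisted first moment is
$$
\Xi_f(m;k)=\sum_j\omega_jh_k(t_j)\lambda_j(m)L(\tfrac12,f\otimes u_j)+\frac1\pi\int_\R h_k(t)\tau_t(m)\frac{|L(\frac12+it,f)|^2}{|\zeta(1+2it)|^2}\dd t.
$$
For $k=k_u$ and $m\le\Lambda^2$, the convexity bound shows that the terms with $t_j>T\Lambda^\ve$ make a negligible contribution.

\section{Proof of Theorem \ref{mthm}}
\label{pot}

The theorem rests on two propositions. The first evaluates the twisted moment for most $m$ up to slightly beyond $\Lambda$.

\begin{proposition}
\label{p1}
Let $0<\delta\le\frac1{100}$, $\eta=\delta/20$ and $T=\Lambda^{3/5+\delta}$. For each $f$ there are numbers $D_f=2\log(\mu+T)+O(1)$ and $R_f(m)\ge0$ with the following properties. Let $M$ be a power of two with $1\le M\le\Lambda^{1+\eta}$, and put
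$$
U=\Lambda^{4\eta}/\min(T,M+\Lambda^{2/5}).
$$
Then for $M\le m<2M$ we have
\begin{align*}
\bigl|\sqrt m\,\Xi_f(m;k_0)-\lambda_f(m)(D_f-\log m)\bigr|&\le R_f(m),\\
\bigl|\sqrt m\,\Xi_f(m;k_u)\bigr|&\le R_f(m)\qquad(\Lambda^\eta/T\le|u|\le U).
\end{align*}
Moreover $\sum_{M\le m<2M}R_f(m)\ll M\Lambda^{-\eta+\ve}$.
\end{proposition}

The second says that this range of Hecke eigenvalues is long enough.

\begin{proposition}
\label{p2}
Fix $0<\eta<1$. If $\Lambda$ is large in terms of $\eta$ and $f\ne g$, then
$$
\sum_{p\le\Lambda^{1+\eta}}\frac{|\lambda_f(p)-\lambda_g(p)|}p>\Lambda^{-\eta}.
$$
\end{proposition}

Let us deduce the theorem. By enlarging $\gamma(\delta)$ we may assume that $\Lambda$ is large. Since $\delta$ is arbitrary, we may use the notation of Proposition \ref{p1} and assume \eqref{cond} for $|t|\le T\Lambda^\delta$. Put $b(n)=\lambda_f(n)-\lambda_g(n)$, $R(m)=R_f(m)+R_g(m)+\Lambda^{-1}$, and
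$$
G(v)=\frac1\pi\int_\R\mathcal H(t)\cos(tv)\frac{|L(\frac12+it,f)|^2-|L(\frac12+it,g)|^2}{|\zeta(1+2it)|^2}\dd t.
$$
By \eqref{second} and the bound $\zeta(1+2it)^{-1}\ll\log(2+|t|)$ we have
\begin{equation}
\label{Gbound}
G(v)\ll\Lambda^{1+\ve}T^{-2}.
\end{equation}
In the difference $\Xi_f-\Xi_g$ the cusp forms cancel up to a negligible error. For $m=1$ and $u=0$ what remains is $G(0)$, and hence $D_f-D_g\ll\Lambda^{-\eta+\ve}$. For a prime $m=p$ what remains is $G(\log p+u)+G(\log p-u)$. Let $M\le p<2M$. Since $D_f-\log p\ge1$, Proposition \ref{p1} gives
\begin{align}
\label{e1}
b(p)&\ll\sqrt M\,|G(\log p)|+R(p)+|\lambda_g(p)|\Lambda^{-\eta+\ve},\\
\label{e2}
G(\log p+u)+G(\log p-u)&\ll R(p)/\sqrt M\qquad(u_0\le|u|\le U),
\end{align}
where $u_0=\Lambda^\eta/T$. We claim that
\begin{equation}
\label{goal}
\sum_{M\le p<2M}|b(p)|\ll M\Lambda^{-\eta+\ve}.
\end{equation}
For $M\le\Lambda^{2/5}$ this follows at once from \eqref{Gbound} and \eqref{e1}.\\

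Suppose $M>\Lambda^{2/5}$, and put $Y=MU\Lambda^{-4\eta}\asymp\max(1,M/T)$. Divide the primes in $[M,2M)$ into $O(1/U)$ groups, in each of which $\log p$ varies by at most $U/4$. The groups with fewer than $\Lambda^{2\eta}Y$ members contain $O(M\Lambda^{-2\eta})$ primes in all. By Cauchy and \eqref{basic} their contribution to \eqref{goal} is acceptable.

Now let $p,p',p''$ lie in one of the other groups, and write their logarithms as $x$, $x+\alpha$, $x+\beta$. Consider the closed path
$$
x,\quad x+2\alpha,\quad x+2\beta-2\alpha,\quad x+2\alpha-2\beta,\quad x+2\beta,\quad x.
$$
The midpoints of its five steps are the logarithms of $p',p'',p,p',p''$. The half-lengths of the steps are
$$
|\alpha|,\quad|\beta-2\alpha|,\quad2|\beta-\alpha|,\quad|2\beta-\alpha|,\quad|\beta|,
$$
and these are at most $U$. If they are also at least $u_0$, then \eqref{e2} bounds the sum of the values of $G$ at the two ends of each step. As five is odd, the alternating sum of these five quantities is $2G(x)$. Therefore
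$$
\sqrt M\,G(\log p)\ll R(p)+R(p')+R(p'').
$$
An interval of length $2u_0$ contains the logarithms of $O(1+Mu_0)=O(\Lambda^\eta Y)$ integers in $[M,2M)$. So for each $p$, at least half of the pairs $(p',p'')$ from its group are usable. Averaging over them, we bound $\sqrt M\,|G(\log p)|$ by a constant times the sum of $R(p)$ and the mean of $R$ over the group. Summing \eqref{e1} over $p$ now proves \eqref{goal}.

It follows that $\sum_{p\le\Lambda^{1+\eta}}|b(p)|/p\ll\Lambda^{-\eta+\ve}$. Proposition \ref{p2}, applied with $\eta/2$, forces $f=g$. This proves Theorem \ref{mthm}.

\section{Separation of the Hecke eigenvalues of two forms}
\label{dist}

Here we prove Proposition \ref{p2}. (For the problem of distinguishing forms with the same Laplace eigenvalue see \cite{JL}.) Suppose that $f\ne g$ and that the inequality fails. The Hecke relations give $b(p^a)=b(p)\sum_{i+j=a-1}\lambda_f(p^i)\lambda_g(p^j)$, so $\sum_a|b(p^a)|p^{-a}\ll|b(p)|/p$. Replacing $f$ by $g$ one prime power at a time, we obtain
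$$
\sum\frac{|b(n)|}n\ll\Bigl(\sum\frac{|\lambda_f(n)|}n\Bigr)\Bigl(\sum\frac{|\lambda_g(n)|}n\Bigr)\sum\frac{|b(p)|}p\ll\Lambda^{-\eta+\ve},
$$
where all sums run up to $\Lambda^{1+\eta}$. H\"older's inequality and the fourth moment bound in \eqref{basic} now give
\begin{equation}
\label{close}
\sum_{n\le\Lambda^{1+\eta}}\frac{|b(n)|^2}n\ll\Lambda^{-\eta/2}.
\end{equation}
We may assume that $A=\mu^2-\nu^2\ge0$. If $A\le\Lambda^{1+\eta/2}$, take $x=\Lambda^{1+3\eta/4}$ in \eqref{rs} for the pairs $(f,f)$, $(f,g)$ and $(g,g)$. This shows that the sum in \eqref{close} is $\gg\Lambda^{-\ve}$, a contradiction.\\

So let $A>\Lambda^{1+\eta/2}$. Put $r=\lceil8/\eta\rceil$, and let $c\in(0,1)$ be a small constant to be chosen in terms of $r$. Set
$$
N=\Lambda^{1+\eta/4},\qquad K=\bigl(A/(cN)\bigr)^{1/(r+1)},\qquad Y=KN.
$$
For large $\Lambda$ we have $\Lambda^{\eta/(4r+4)}\le K\le\Lambda^{\eta/8}$. Let $S_f(t)=\sum_n\lambda_f(n)n^{-1/2-it}V(n/N)$. We first compare the functional equations of $S_f$ and $S_g$. Apply Mellin inversion, move the contour far to the left and use \eqref{fe}. For $Y\le t\le2Y$ the dual terms with $n>K^3N$ are negligible, because $Y^2/N=K^2N$. Moving the contour back, we find that up to a negligible error
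\begin{equation}
\label{dual}
S_f(t)=\frac1{2\pi}\int_{|y|\le\Lambda^\ve}\tilde V(iy)N^{iy}\gamma_f(\tfrac12+it+iy)\sum_{n\le K^3N}\frac{\lambda_f(n)}{n^{1/2-it-iy}}\dd y,
\end{equation}
where $\tilde V$ is the Mellin transform. For $t\asymp Y$, Stirling's formula gives, for any parities,
$$
\frac{\gamma_g(\frac12+it)}{\gamma_f(\frac12+it)}=e^{i\Theta(t)}+O(Y^{-1}),\qquad
\Theta(t)=\sum_{j\ge1}\frac{\mu^{2j}-\nu^{2j}}{j(2j-1)t^{2j-1}}.
$$
Since $\Theta'(t)\ll K^{-2}$, the factor $\gamma_g(\frac12+it+iy)$ differs from $e^{i\Theta(t)}\gamma_f(\frac12+it+iy)$ by $O(\Lambda^\ve K^{-2})$. By \eqref{mvt}, \eqref{close} and \eqref{dual},
$$
\int_Y^{2Y}|e^{i\Theta}S_f-S_g|^2\dd t\ll\Lambda^\ve K^3N(\Lambda^{-\eta/2}+K^{-4})\ll\Lambda^\ve YK^{-2}.
$$
The same bound for $S_f-S_g$ is immediate from \eqref{mvt} and \eqref{close}. Hence
\begin{equation}
\label{inv}
\int_Y^{2Y}|e^{i\Theta(t)}-1|^2|S_f(t)|^2\dd t\ll\Lambda^\ve YK^{-2}.
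\end{equation}

We will show that a Dirichlet polynomial cannot behave in this way. Put $a_n=\lambda_f(n)n^{-1/2}V(n/N)$ and $x_n=\log(n/N)$. By \eqref{rs} we have $\|a\|^2=\sum|a_n|^2\gg\Lambda^{-\ve}$. Fix a real $\phi\in C_c^\infty(1,2)$ with $\int\phi^2=1$, and define $v\in L^2(\R)$ by
$$
v(\rho)=\phi(\rho)\sum_na_ne^{-iY\rho x_n}.
$$
For a bounded function $F$, let $F(\mathbf x)$ be the Fourier multiplier which multiplies $e^{-iY\rho x}$ by $F(x)$. The frequencies $Yx_n$ are at least $K/2$ apart and $\hat\phi$ decays rapidly. So $\|v\|\sim\|a\|$, and Plancherel's theorem gives
\begin{equation}
\label{mult}
\Bigl\|F(\mathbf x)v-\phi(\rho)\sum_na_nF(x_n)e^{-iY\rho x_n}\Bigr\|\ll Y^{-1}\|F'\|_\infty\|a\|.
\end{equation}

Fix a real $p\in C_c^\infty(\R)$ with $p(x)=2\pi e^x$ on $[0,\log2]$. Let $q(\rho)$ be $(Y/A)\Theta(Y\rho)$ multiplied by a fixed smooth cutoff which equals $1$ on $[1,2]$ and is supported in $[\frac12,3]$. Then $q^{(j)}\ll_j1$, and on $[1,2]$ each derivative of $q(\rho)-\rho^{-1}$ is $O(K^{-2})$. Let $P=p(\mathbf x)$, let $Q$ be multiplication by $q$, and define unitary operators
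$$
E=e^{iY\alpha P},\qquad W=e^{iY\beta Q},\qquad\text{where}\quad\alpha=1/K,\quad\beta=A/Y^2.
$$
Note that $\beta\le\alpha$ and $Y\alpha^r\beta=c$. As $n$ is an integer, $e^{iNp(x_n)}=1$, and so $\|Ev-v\|\ll\|v\|/K$ by \eqref{mult}. Also $\|Wv-v\|\ll\Lambda^\ve\|v\|/K$ by \eqref{inv}. Define $W_0=W$ and $W_{j+1}=EW_jE^{-1}W_j^{-1}$. Since $W_r$ is a word of bounded length in $E^{\pm1}$ and $W^{\pm1}$, we get
\begin{equation}
\label{word}
\|W_rv-v\|=o(\|v\|)\qquad(\Lambda\to\infty).
\end{equation}

We now compute $W_r$. Write $\{B,B'\}=iY(BB'-B'B)$, and let $\mathcal T_y$ be the translation $\mathcal T_yv(\rho)=v(\rho-y/Y)$. If $p(x)=\int\check p(y)e^{ixy}\dd y$ then $P=\int\check p(y)\mathcal T_y\dd y$. For smooth functions $F_1,F_2$ we have
$$
\{F_1\mathcal T_{y},F_2\mathcal T_{y'}\}=iY\bigl(F_1(\rho)F_2(\rho-y/Y)-F_2(\rho)F_1(\rho-y'/Y)\bigr)\mathcal T_{y+y'}.
$$
The $C^j$ norm of the new coefficient is $\ll_j(|y|+|y'|)\|F_1\|_{C^{j+1}}\|F_2\|_{C^{j+1}}$. Hence every fixed iterated bracket of $P$ and $Q$ has norm $O(1)$. For $Q_0=Q$ and $Q_{j+1}=\{P,Q_j\}$, the same formula and Taylor's theorem give
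\begin{equation}
\label{Qr}
Q_r=(-1)^rq^{(r)}(\rho)\,p'(\mathbf x)^r+O(1/Y).
\end{equation}

For the moment treat $\beta\in[0,\alpha]$ as a variable. By the product rule $(\partial_\beta W_r)W_r^{-1}=iY\mathcal R$, where $\mathcal R$ is a signed sum of conjugates of $Q$ by words in $E^{\pm1},W^{\pm1}$. Expand each conjugation by Taylor's formula in $\alpha$ or $\beta$. The coefficients are iterated brackets, and the remainders are integrals of unitary conjugates of iterated brackets. So $\mathcal R$ equals the part of degree at most $r$ of its formal power series in $(\alpha,\beta)$, with an error $O(\alpha^{r+1})$ in norm. As a formal series, induction on $j$ gives
$$
W_j=1+iY\alpha^j\beta Q_j+(\text{terms of degree at least }j+2).
$$
Therefore $\mathcal R=\alpha^rQ_r+O(\alpha^{r+1})$. We integrate from $\beta=0$, where $W_r=1$, up to $\beta=A/Y^2$. This gives first $W_r=1+O(c)$ throughout the range, and then
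$$
W_r=1+icQ_r+O(c^2+c\alpha),
$$
with an implied constant independent of $c$. By \eqref{mult}, \eqref{Qr} and the spacing of the frequencies,
$$
\langle Q_rv,v\rangle=\Bigl(\int\frac{r!\,\phi(\rho)^2}{\rho^{r+1}}\dd\rho\Bigr)\sum_n|a_n|^2\Bigl(\frac{2\pi n}N\Bigr)^r+o(\|a\|^2)\gg\|v\|^2.
$$
So for small enough $c$ we have $\|W_rv-v\|\gg c\|v\|$. This contradicts \eqref{word} and proves Proposition \ref{p2}.

\section{Twisted first moment: An exact formula}
\label{exact}

We turn to Proposition \ref{p1}. Exact formulas for $\Xi_f$ in terms of Mellin-Barnes integrals are proved in \cite{HLN}, and in \cite[Chapter 3]{Mo} for the case where $f$ is an Eisenstein series. We follow the same method, but we need the kernels in an elementary form. For $x>0$ put
\begin{equation}
\label{kernel}
K^\pm(x)=\int_{\cosh^2\xi>\pm x}\frac{k(\xi)\cos(2\mu\vartheta^\pm)}{\sqrt{\cosh^2\xi\mp x}}\dd\xi,\qquad
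\cosh\vartheta^+=\sinh\vartheta^-=\frac{\cosh\xi}{\sqrt x}.
\end{equation}
Also put
$$
\mathcal D_\mu(k)=\int_\R\Bigl(\frac{k(0)\mathbf 1_{|\xi|\le1}}{|\xi|}-\frac{k(\xi)\cos2\mu\xi}{|\sinh\xi|}\Bigr)\dd\xi.
$$

\begin{lemma}
\label{formula}
There is an absolute constant $C_0$ such that for admissible $k$ and $m\ge1$,
\begin{multline*}
\sqrt m\,\Xi_f(m;k)=\lambda_f(m)\bigl(\mathcal D_\mu(k)+k(0)(C_0-\log m)\bigr)\\
+2\sum_{\substack{n\ge1\\ n\ne m}}\lambda_f(n)\tau(|m-n|)K^+\Bigl(\frac nm\Bigr)+2\epsilon_f\sum_{n\ge1}\lambda_f(n)\tau(m+n)K^-\Bigl(\frac nm\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $f$, $k$ and $m$. The entire function $\kappa(w)=\int k(\xi)(\cosh\xi)^{-w}\dd\xi$ vanishes at $w=0,-2,-4$. By stationary phase, $\kappa(w)=k(0)(2\pi/w)^{1/2}+O(|w|^{-3/2})$ for large $w$ in vertical strips. We have $k^+(y)\ll\min(y^6,y^{-1/2})$, and its Mellin transform is
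$$
2\Gamma(w)\cos(\pi w/2)\kappa(w)=\frac{\pi\kappa(w)}{\Gamma(1-w)\sin(\pi w/2)}\ll(1+|w|)^{\re w-1}\qquad(-5\le\re w\le0).
$$

Let $\frac32<s<2$. Multiply the formula of Lemma \ref{ktf} by $\zeta(2s)\lambda_f(n)n^{-s}$ and sum over $n$. The spectral side continues meromorphically in $s$, and its value at $s=\frac12$ is $\Xi_f(m;k)$. On the other side we open the Kloosterman sum and apply Mellin inversion to $k^+$ on a line $2-2s<\re w<-1$. The sum over $n$ becomes $L(z,f,d/c)$ with $z=s+w/2$. Move the contour to $\re w=-5$ and apply \eqref{fe}. The sum over $d$ is now a Ramanujan sum. We have $\zeta(2s)\sum_cS(0,l;c)c^{-2s}=\sigma_{1-2s}(|l|)$, with the convention $\sigma_{1-2s}(0)=\zeta(2s-1)$. So we arrive at
\begin{equation}
\label{gens}
\frac{\zeta(2s)k(0)\lambda_f(m)}{m^s}+m^{s-1}\sum_{n\ge1}\lambda_f(n)\Bigl\{\sigma_{1-2s}(|m-n|)I_s^+\Bigl(\frac nm\Bigr)+\epsilon_f\sigma_{1-2s}(m+n)I_s^-\Bigl(\frac nm\Bigr)\Bigr\}.
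\end{equation}
Here $I_s^\pm(x)=\frac1{2\pi i}\int_{(-5)}G_s^\pm(w)x^{z-1}\dd w$, where
$$
G_s^\pm(w)=(2\pi)^{2s-1}\kappa(w)\frac{\Gamma(1-z+i\mu)\Gamma(1-z-i\mu)}{2^w\Gamma(1-w)\sin(\pi w/2)}\,e^\pm,\qquad e^+=-\cos\pi z,\quad e^-=\cosh\pi\mu.
$$
On the contour $G_s^-$ decays exponentially and $G_s^+(w)\ll|w|^{-2\re s}$. Hence \eqref{gens} equals the spectral side throughout $\frac12<\re s<2$. For $\frac12\le s\le1$ and $|v|\ge1$, Stirling's formula gives more precisely
\begin{equation}
\label{stir}
G_s^+(-5+iv)=2\pi k(0)(4\pi)^{2s-1}|v|^{-2s}+O(|v|^{-2}).
\end{equation}
Thus, for $|\log x|\ge1/(2m)$, the integrals $I_s^+(x)$ are $O(x^{s-7/2})$ and are continuous down to $s=\frac12$. We may therefore let $s\downarrow\frac12$ in \eqref{gens} term by term, except in the first term and the term involving $I_s^+(1)$.

Changing the variable from $x$ to $\vartheta^\pm$ and evaluating beta integrals, we find
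\begin{align*}
\int_0^\infty K^+(x)x^{-\frac{1+w}2}\dd x&=\kappa(w)\int_\R\cos(2\mu\vartheta)(\cosh\vartheta)^{w-1}\dd\vartheta=G^+_{1/2}(w)&&(\re w<1),\\
\int_0^\infty K^-(x)x^{-\frac{1+w}2}\dd x&=\kappa(w)\int_\R\cos(2\mu\vartheta)|\sinh\vartheta|^{w-1}\dd\vartheta=G^-_{1/2}(w)&&(0<\re w<1).
\end{align*}
Since $G^-_{1/2}$ is holomorphic in $-6<\re w<1$, Mellin inversion gives $I^\pm_{1/2}(x)=2K^\pm(x)$, provided $x\ne1$ in the $+$ case. This produces the two sums in the lemma.

It remains to treat the two excluded terms. Below $C_1,C_2,C_3$ are absolute constants. Put
$$
I=\frac1{2\pi}\int_\R\Bigl(G_{1/2}^+(-5+iv)-\frac{2\pi k(0)}{|v|}\mathbf 1_{|v|\ge1}\Bigr)\dd v.
$$
By \eqref{stir} we have $I_s^+(1)=2k(0)(4\pi)^{2s-1}/(2s-1)+I+o(1)$. As $\zeta(0)=-\frac12$, the poles of the two terms cancel. Their sum tends to
$$
\lambda_f(m)m^{-1/2}\bigl(-\tfrac12I+k(0)(C_1-\log m)\bigr).
$$
To identify $I$, let $y\downarrow0$. By \eqref{stir},
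$$
K^+(1-y)=\tfrac12I^+_{1/2}(1-y)=\tfrac12I+k(0)(C_2-\log y)+o(1).
$$
Directly from \eqref{kernel} we get $K^+(1-y)=-\mathcal D_\mu(k)+k(0)(C_3-\log y)+o(1)$. Comparing the two completes the proof.
\end{proof}

For the test functions \eqref{test} the main term is easy to evaluate. The range $|\xi|\le(\mu+T)^{-1}$ contributes $O(1)$ to $\mathcal D_\mu(k_0)$. Outside this range the term with $\cos2\mu\xi$ contributes $O(1)$, trivially if $\mu\le T$ and by integration by parts otherwise. Hence
\begin{equation}
\label{main}
D_f:=\mathcal D_\mu(k_0)+C_0=2\log(\mu+T)+O(1).
\end{equation}
If $|u|\ge\Lambda^\eta/T$, then $k_u$ is supported where $|\xi|\asymp|u|$, and so
\begin{equation}
\label{nomain}
k_u(0)=0,\qquad\mathcal D_\mu(k_u)\ll(T|u|)^{-1}\le\Lambda^{-\eta}.
\end{equation}
The next lemma disposes of most of the other terms.

\begin{lemma}
\label{decay}
Let $\Lambda^\eta/T\le U\le\Lambda^{-\eta}$, $|u|\le U$ and $k=k_u$. Put $\sigma=\Lambda^\eta U(1+\mu/T)$. Then $K^+(x)=0$ for $x\ge\cosh^2U$, and
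$$
K^\pm(x)\ll\Lambda^{-100}(1+x)^{-3/2}\qquad\text{if }1\mp x\ge\sigma^2.
$$
\end{lemma}

\begin{proof}
The first claim holds because $k_u$ is supported in $[-U,U]$. For the second, put $s=\sqrt{1\mp x}\ge\sigma$ and $F(\xi)=\cos(2\mu\vartheta^\pm)(s^2+\sinh^2\xi)^{-1/2}$. In the complex disc $|\xi|\le2U$ the function $\vartheta^\pm$ is holomorphic, with derivative $\sinh\xi\,(s^2+\sinh^2\xi)^{-1/2}\ll U/s$. So within distance $\Lambda^\eta/T$ of $[-U,U]$ we have $\mu\,\mathrm{Im}\,\vartheta^\pm\ll1$ and $F\ll1/s\ll\Lambda$. If $x\ge\Lambda^2$, then moreover $F=x^{-1/2}+O(\Lambda^2x^{-3/2})$. In all cases Cauchy's estimate gives
$$
F^{(2J)}(\xi)\ll(T\Lambda^{-\eta})^{2J}\Lambda^4(1+x)^{-3/2}\qquad(-U\le\xi\le U).
$$
By \eqref{test}, $T^{2J}k_u$ is the $2J$-th derivative of a bounded function supported in $[-U,U]$. The lemma follows on integrating by parts.
\end{proof}

\section{A bilinear exponential sum}
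\label{bilinear}

The following estimate is the source of the exponent $3/5$.

\begin{lemma}
\label{bil}
Fix $\ve>0$. Let $L,M$ be integers with $1\le L\le X\le M^{1-\ve}$, and put $Z=1+XL/M$. Let $\varphi$ be a real smooth function on $[M/4,4M]\times[L/2,3L]$ such that
\begin{equation}
\label{phase}
\partial_m^i\partial_l^j\varphi\ll_{i,j}XM^{-i}L^{-j},\qquad|\partial_m\partial_l^2\varphi|\gg XM^{-1}L^{-2}.
\end{equation}
Then for $|c_l|\le1$ and $b\in\ell^2(\mathbb Z)$ we have
$$
\sum_{M\le m<2M}\Bigl|\sum_{L\le l<2L}c_lb_{m-l}e^{i\varphi(m,l)}\Bigr|\ll M^{1/2+\ve}\|b\|\,\Omega^{1/4},\qquad\Omega=L^2Z+\frac{L^3}{Z^{1/2}}+\frac{L^4}X.
$$
\end{lemma}

\begin{proof}
We may assume that $M$ is large. Set $c_l=0$ outside $[L,2L)$. Fix $\chi\in C_c^\infty(-1,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For $0\le r\le M/L$ put $\chi_r(m)=\chi((m-M)/L-r)$, and consider the matrices
$$
B_r(m,n)=\chi_r(m)c_{m-n}e^{i\varphi(m,m-n)},\qquad P_r=B_rB_r^*.
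$$
Each $B_r$ has $O(L)$ nonzero rows, and each column is nonzero for $O(1)$ values of $r$. By Cauchy, the sum in the lemma is $\ll L^{1/2}\|b\|(\sum_r\|B_r\|^2)^{1/2}$. So it is enough to show that
\begin{equation}
\label{want}
\sum_r\|P_r\|^2\ll M^{1+2\ve}\Omega/L.
\end{equation}
Put
$$
D=\lceil M^{-\ve}L/Z\rceil,\qquad H=M^\ve LZ^{-1/2},\qquad t_{r,j}=\sum_mP_r^2(m,m+j).
$$

\emph{Step 1: Localization in frequency.} We claim that
\begin{equation}
\label{local}
\|P_r\|^2\ll1+\frac1D\sum_{|j|<D}|t_{r,j}|.
\end{equation}
This is clear if $D=1$. Otherwise $1/D\gg M^\ve(1/L+X/M)$. By Poisson summation and integration by parts, the Fourier transform of the sequence $m\mapsto\chi_r(m)e^{i\varphi(m,l)}$ is then $O(M^{-100})$ at distance at least $1/(2D)$ from $0$ in $\R/\mathbb Z$. Cut $\R/\mathbb Z$ into $D$ equal arcs $I$, and let $\Pi_I$ be the corresponding Fourier projections on $\ell^2(\mathbb Z)$. Then $\|\Pi_{I'}P_r\Pi_I\|\ll M^{-50}$ unless $I$ and $I'$ are within $1/D$ of each other. Hence $\|P_r\|\ll1+\max_I\|P_r\Pi_I\|$. Also $\|P_r\Pi_I\|^2\le\Tr(P_r\Pi_IP_r)$. We majorize the indicator function of $I$ by a constant multiple of a translate of the Fej\'er polynomial $D^{-1}\sum_{|j|<D}(1-|j|/D)e(j\alpha)$, and \eqref{local} follows.

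\emph{Step 2: A mean square estimate.} Let $|d|<L$ and $|d'|\le|d|+D$. Let $|\gamma_l|\le1$ be supported where $l$ and $l+d$ lie in $[L,2L)$, and put
$$
C(m)=\sum_l\gamma_le^{i\varphi(m,l)-i\varphi(m+d',l+d)}.
$$
We call this a sum of type $(d,d')$. We claim that
\begin{equation}
\label{corr}
\sum_{0.9M\le m\le2.1M}|C(m)|^2\ll My_d^2,\qquad\text{where}\quad y_0=L,\quad y_d^2=L+\frac{L^3}{X|d|}\quad(d\ne0).
\end{equation}
For $d=0$ this is trivial. Otherwise insert a smooth majorant and expand the square. The phase $F(m)$ belonging to a pair $l\ne l'$ is a second difference of $\varphi$. Since $|d'|L/M=o(|d|)$, \eqref{phase} gives
$$
|F'|\asymp\frac{X|d||l-l'|}{ML^2}=o(1),\qquad F^{(i)}\ll_i|F'|M^{1-i}.
$$
By Poisson summation the sum over $m$ is $O(M(1+X|d||l-l'|/L^2)^{-2})$. Summing over $l,l'$ gives \eqref{corr}. The same estimate holds for the phase $\tilde\varphi(n,l)=\varphi(n+l,l)$, which also satisfies \eqref{phase} for $M/3\le n\le3M$.

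\emph{Step 3: The traces.} Let $|j|<D$, so that $|j|\le M^{-\ve}L/Z$. We have
$$
t_{r,j}=\sum_{m,n,m',n'}B_r(m,n)\overline{B_r(m',n)}B_r(m',n')\overline{B_r(m+j,n')}.
$$
Put $l=m-n$, $h=m'-m$ and $h'=n-n'$. For fixed $l,h,h'$ the coefficients $c$ do not depend on $m$. The sum over $m$ has a weight which is smooth at scale $L$, and its phase is
$$
F(m)=\varphi(m,l)-\varphi(m+h,l+h)+\varphi(m+h,l+h+h')-\varphi(m+j,l+h'+j).
$$
Suppose $|h|,|h'|>H$. This forces $H<L$, and so $Z\asymp XL/M$. Replacing $j$ by $0$ changes $F^{(i)}$ by $O(|j|XM^{-i}/L)=O(M^{1-i}/L)$, and for $j=0$ the phase is a second difference. Therefore
$$
|F'|\asymp\frac{X|hh'|}{ML^2}\gg\frac{M^{2\ve}}L,\qquad F'=o(1),\qquad F^{(i)}\ll_i|F'|M^{1-i}.
$$
By Poisson summation these terms contribute $O(M^{-50})$.

Next take the terms with $|h|\le H$. For fixed $m$ and $h$ the sums over $n$ and $n'$ separate. The first is of type $(h,h)$. The second is the conjugate of a sum of type $(h-j,h-j)$ evaluated at $m+j$. Neither depends on $r$, and $\sum_r\chi_r(m)\ll1$. By Cauchy and \eqref{corr}, these terms contribute $O(M\sum_{|h|\le H}y_hy_{h-j})$ to $\sum_r|t_{r,j}|$.

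There remain the terms with $|h|>H\ge|h'|$. Now we fix $n$ and $h'$, noting that $n=M+rL+O(L)$, and we sum over $l$ and $l'=l+h$. The phase becomes
$$
\bigl(\tilde\varphi(n,l)-\tilde\varphi(n-h',l+h'+j)\bigr)-\bigl(\tilde\varphi(n,l')-\tilde\varphi(n-h',l'+h')\bigr).
$$
We separate $l$ and $l'$ from $n$ and $r$ in the weights $\chi_r$ by Fourier inversion, at bounded cost. We remove the condition $|l-l'|>H$ with the Dirichlet kernel, at a cost $O(\log M)$. This leaves sums of types $(h'+j,-h')$ and $(h',-h')$ for $\tilde\varphi$, which are independent of $r$. Applying \eqref{corr} again and collecting the three cases, we obtain
$$
\sum_r|t_{r,j}|\ll M\log M\sum_{|h|\le H}y_hy_{h+j}.
$$

Finally we average over $j$. The product $y_0^2$ occurs only for $j=h=0$. When exactly one index vanishes we use $2y_0y_d/D\le y_0^2/D^2+y_d^2$. Since $D\le H+1$, we get
$$
\frac1D\sum_{|j|<D}\sum_{|h|\le H}y_hy_{h+j}\ll\frac{L^2}D+\sum_{0<|d|\le2H}y_d^2\ll\frac{L^2}D+LH+\frac{L^3\log M}X\ll\frac{M^\ve\Omega}L.
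$$
Together with \eqref{local} this proves \eqref{want}.
\end{proof}

\section{The off-diagonal contribution}
\label{off}

We now complete the proof of Proposition \ref{p1}, and keep its notation. Let $\sigma$ be as in Lemma \ref{decay}. Then $\sigma\ll\Lambda^{5\eta-\delta}=o(1)$ and $U^2M=o(1)$. So in Lemma \ref{formula} the terms with $K^+$ and $n>m$ vanish. The terms with $K^-$, and those with $m-n\ge\sigma^2m$, are negligible. We split the remaining values of $l=m-n$ into dyadic ranges $L\le l<2L$ with $1\le L\le2\sigma^2M$. Uniformly for $|u|\le U$, such a range contributes $O(R_L(m))$, where
$$
R_L(m)=\int_{-U}^U\Bigl|\sum_{L\le l<2L}\frac{\tau(l)\lambda_f(m-l)\cos2\mu\vartheta}{\sqrt{\sinh^2\xi+l/m}}\Bigr|\dd\xi,\qquad
\tanh\vartheta=\frac{\sqrt{\sinh^2\xi+l/m}}{\cosh\xi}.
$$
Put $s=\sqrt{L/M}\ll\sigma$ and $\mathcal R_L=M^{-1}\sum_{M\le m<2M}R_L(m)$. Estimating trivially with \eqref{basic}, we get
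$$
\mathcal R_L\ll\Lambda^\ve UMs\ll\Lambda^{\eta+\ve}U^2M(1+\mu/T).
$$
If $M\le T$, then $U^2M\ll\Lambda^{8\eta-2/5}$, and so $\mathcal R_L\ll\Lambda^{9\eta-\delta+\ve}$. If $M>T$, the bound is $\Lambda^{9\eta+\ve}M(\mu+T)T^{-3}$. This is $O(\Lambda^{10\eta-3\delta+\ve})$ when $\min(M,\mu)\le\Lambda^{4/5}$.\\

It remains to consider $M,\mu>\Lambda^{4/5}$. Here $U=\Lambda^{4\eta}/T$ and $s\ll\Lambda^{5\eta}\mu/T^2$. Put $X=\mu s$. Then
$$
X\ll\Lambda^{4/5+5\eta-2\delta},\qquad L/X=Ms/\mu\ll\Lambda^{1+6\eta}T^{-2},
$$
so that $L\le X\le M^{1-\ve}$ for small $\ve$. Fix $\xi$, and write $z=Ml/(Lm)$. Since $s=o(1)$ and $\sinh^2\xi\ll U^2=o(s^2)$, we have $\vartheta=s\Psi(z)$, where $\Psi(z)-\sqrt z$ and each of its derivatives is $o(1)$ for $z\asymp1$. Hence $\varphi=\pm2\mu\vartheta$ satisfies \eqref{phase}. The factor $(\sinh^2\xi+l/m)^{-1/2}$ is $s^{-1}$ times a function of $z$ with bounded derivatives, and we remove that function by Mellin inversion. Lemma \ref{bil} now applies with $Z=1+\mu s^3$ and $\|b\|\ll M^{1/2}\Lambda^\ve$. It gives
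\begin{align*}
\mathcal R_L&\ll\Lambda^\ve\frac Us\Bigl(L^{1/2}(\mu s^3)^{1/4}+L^{3/4}(\mu s^3)^{-1/8}+L(\mu s)^{-1/4}\Bigr)\\
&=\Lambda^\ve U\bigl(M^{1/2}\mu^{1/4}s^{3/4}+M^{3/4}(s/\mu)^{1/8}+M\mu^{-1/4}s^{3/4}\bigr)\\
&\ll\Lambda^{9\eta+\ve}\bigl(\Lambda^{3/2}T^{-5/2}+\Lambda^{3/4}T^{-5/4}\bigr)\ll\Lambda^{9\eta-5\delta/4+\ve}.
\end{align*}
Recalling that $\delta=20\eta$, we have established the following.

\begin{lemma}
\label{offdiag}
For $1\le M\le\Lambda^{1+\eta}$ and $1\le L\le2\sigma^2M$ we have $\mathcal R_L\ll\Lambda^{-\eta}$.
\end{lemma}

Proposition \ref{p1} follows from Lemmas \ref{formula}, \ref{decay} and \ref{offdiag}, together with \eqref{main} and \eqref{nomain}. For $R_f(m)$ we take a suitable constant multiple of $\Lambda^{-\eta}(1+|\lambda_f(m)|)+\sum_LR_L(m)$.

\section{Proof of Theorem \ref{thm2}}
\label{almost}

Fix $\alpha>0$. Call $f$ \emph{$\alpha$-exceptional} if there is a form $g\ne f$ with $|\lambda_f(p)-\lambda_g(p)|\le1/p$ for all $p\le\Lambda^\alpha$. As always, $\mu,\nu\le\Lambda$. We count such forms by Linnik's method, in the way it is used by Duke and Kowalski \cite{DK}.

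\begin{lemma}
\label{linnik}
The number of $\alpha$-exceptional forms is $O_{\alpha,\ve}(\Lambda^\ve)$.
\end{lemma}

\begin{proof}
Forms of full level are not dihedral, and no two of them are twists of each other. So $\sym^2f$ and $f\boxtimes g$ are cuspidal on $GL(3)$ and $GL(4)$ (see \cite{GJ} and \cite[Theorem M]{R}). They are unramified, with analytic conductor $O(\Lambda^4)$. The lift $\sym^2f$ determines $f$ by \cite[Theorem 4.1.2]{R}. The exterior square of $f\boxtimes g$ is $\sym^2f\boxplus\sym^2g$, so by \cite{JS} the representation $f\boxtimes g$ determines the pair $\{f,g\}$. By \cite[Theorem 1.1]{TZ} there is an absolute constant $C$ such that, as $\pi$ runs over these representations,
$$
\sum_\pi\Bigl|\sum_{n\le N}a_n\lambda_\pi(n)\Bigr|^2\ll N^{1+\ve}\sum|a_n|^2\qquad(N\ge\Lambda^C).
$$
Take $r=\lceil C/\alpha\rceil$ and $N=\Lambda^{\alpha r}$. For $1\le i\le2r$ let $\mathcal P_i$ be the set of primes in $(2^{-i}\Lambda^\alpha,2^{1-i}\Lambda^\alpha]$. If $f$ is exceptional, then $\lambda_f(p)\lambda_g(p)-\lambda_f(p^2)=1+o(1)$ on these sets. So one of $\pi=f\boxtimes g$ and $\pi=\sym^2f$ satisfies $|\sum_{p\in\mathcal P_i}\lambda_\pi(p)|\ge|\mathcal P_i|/3$ for $r$ values of $i$. Multiplying these sums gives $|\sum_{n\le N}a_n\lambda_\pi(n)|\gg N^{1-\ve}$, for one of boundedly many sequences $a_n\in\{0,1\}$. The lemma follows.
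\end{proof}

For the first bound of Theorem \ref{thm2} take $T=\Lambda^{1/2+\delta/2}$, $\eta=\delta/10$, $U=\Lambda^\eta/T$ and $k=k_0$. Then $\sigma\ll\Lambda^{-4\delta/5}$ in Lemma \ref{decay}. So for $m\le\Lambda^{\delta/2}$ both sums in Lemma \ref{formula} are negligible. Suppose \eqref{cond} holds for $|t|\le\Lambda^{1/2+\delta}$. Taking $m=1$ and then $m=p$, and using \eqref{Gbound}, we obtain
\begin{equation}
\label{small}
\lambda_f(p)-\lambda_g(p)\ll\Lambda^{-3\delta/4+\ve}\qquad(p\le\Lambda^{\delta/2}).
\end{equation}
If $g\ne f$, then $f$ is $\delta/2$-exceptional, and Lemma \ref{linnik} applies.

Under the Lindel\"of hypothesis the error term in \eqref{rs} is $O(\Lambda^\ve x^{-1/2})$. The opening argument of Section \ref{dist}, with $x=\Lambda^{\delta/4}$, then shows that \eqref{small} forces $f=g$. This justifies the last remark of the introduction.\\

For the second bound take $T=\Lambda^{2\delta/3}$, with $\eta$, $U$ and $k$ defined as before, and let $m\le T^{1/10}$. Put
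$$
E_f(m)=\sqrt m\sum_j\omega_j\mathcal H(t_j)\lambda_j(m)L(\tfrac12,f\otimes u_j)-\lambda_f(m)(D_f-\log m).
$$
We claim that
\begin{equation}
\label{avg}
\sum_{f:\,\mu\le\Lambda}|E_f(m)|\ll\Lambda^{2+\ve}m^2/T.
\end{equation}
We use the local spectral large sieve \cite{J}. For an interval $I\subset[0,\Lambda]$ it gives
$$
\sum_{f:\,\mu\in I}\Bigl|\sum_{n\le N}a_n\lambda_f(n)\Bigr|^2\ll(\Lambda N)^\ve\bigl(\Lambda(1+|I|)+N\bigr)\sum|a_n|^2.
$$
In particular $\sum_f|L(\frac12+it,f)|^2\ll(\Lambda^2+|t|)^{1+\ve}$, so the contribution of the continuous spectrum to \eqref{avg} is acceptable. In Lemma \ref{formula} the terms with $K^+$ vanish for $n>m$, and those with $n<m$ contribute $O(m^2/T)$ trivially. The terms with $K^-$ are negligible for $n>\Lambda^2$ by Lemma \ref{decay}.

For the rest, fix $|\xi|\le1/T$ and a dyadic range $N\le n<2N$ with $N\le\Lambda^2$. The coefficients
$$
a_n(\mu)=\tau(m+n)\cos(2\mu\vartheta^-)(\cosh^2\xi+n/m)^{-1/2}
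$$
satisfy $\sum_n(|a_n(\mu)|^2+N|a_n'(\mu)|^2)\ll m^2\Lambda^\ve$, because $\vartheta^-\ll\sqrt{m/N}$. Cut $[0,\Lambda]$ into intervals $I$ of length $\asymp\sqrt N$. On each we use the inequality $\sup_I|F|^2\ll|I|^{-1}\int_I(|F|^2+|I|^2|F'|^2)$ and then the large sieve. This gives
$$
\sum_{f:\,\mu\le\Lambda}\Bigl|\sum_{N\le n<2N}a_n(\mu)\lambda_f(n)\Bigr|^2\ll\Lambda^{2+\ve}m^2.
$$
Cauchy's inequality and integration over $\xi$ complete the proof of \eqref{avg}.

By \eqref{avg}, all but $O(\Lambda^{2+\ve}T^{-1/5})$ forms satisfy $|E_f(m)|\le T^{-1/2}$ for every $m\le T^{1/10}$. Call $f$ good if this holds and $f$ is not $\delta/15$-exceptional. By Lemma \ref{linnik}, only $O(\Lambda^{2-\delta/10})$ forms are not good. If two good forms satisfy \eqref{cond} for $|t|\le\Lambda^\delta$, then comparing $m=1$ and $m=p$ gives $\lambda_f(p)-\lambda_g(p)\ll T^{-1/3}$ for $p\le T^{1/10}=\Lambda^{\delta/15}$. As they are not exceptional, they are equal.

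Thus each class of forms sharing these central values contains at most one good form. In a class with two or more members, at least half are not good. Hence $\mathcal N(\Lambda,\Lambda^\delta)\ll\Lambda^{2-\delta/10}$, and Theorem \ref{thm2} is proved.

\end{document}
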